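\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\PP{{\mathbf P}}
\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\OO{{\mathcal O}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\Lt{\otimes^{\mathbf L}}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Terminology/Notation}

\begin{document}

\title{\bf Determinantal equations for abelian varieties and their secant and cactus varieties}
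\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\markboth{DETERMINANTAL EQUATIONS FOR ABELIAN VARIETIES}
{DETERMINANTAL EQUATIONS FOR ABELIAN VARIETIES}

\section*{\bf Abstract}

Let $A$ and $B$ be numerically the $a$-th and $b$-th powers of an ample line bundle on a complex abelian variety $X$, where $a,b\ge k+2$ are not both equal to $k+2$. We study the ideal generated by the minors of size $k+1$ of the multiplication table of $H^0(A)$ and $H^0(B)$. For every $k$ and in every dimension, we show that it depends only on $A\otimes B$ and cuts out the $k$-th cactus variety. We also identify the rank $k$ locus, as a scheme, in terms of the Hilbert scheme of $X$. If $X$ is a surface, or if $k\le 2$, the minors generate the ideal of the $k$-th secant variety. This solves the effective Eisenbud-Koh-Stillman problem for abelian varieties in these cases. The bound is optimal in every dimension. The proofs use the Fourier-Mukai transform, through a vanishing theorem for unions of diagonals in powers of $X$.

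\section{\bf Introduction}

The subject of this paper is the question of when the equations of an embedded abelian variety, and of the varieties swept out by its secant planes, are the minors of a single matrix of linear forms.

Let $X$ be a complex projective variety, embedded by the complete linear series of a line bundle $L=A\otimes B$. The multiplication map
$$H^0(A)\otimes H^0(B)\longrightarrow H^0(L)$$
can be seen as a matrix of linear forms. We denote by $I_{k+1}(A,B)$ the ideal generated by its minors of size $k+1$, and by $D_k$ the subscheme which this ideal defines. The minors vanish on the \emph{secant variety} $\sigma_k$, the closure of the union of the spans of $k$ points of $X$ (so that $\sigma_1=X$). They vanish in fact on the \emph{cactus variety} $\kappa_k$, which is defined in the same way using all subschemes of length at most $k$. The main known results are the following.

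\begin{introtheorem}
Let $X$ be a smooth projective variety.
\newline
\noindent
(1) (Eisenbud-Koh-Stillman \cite{eks} for $k=1$, Fisher \cite{fisher} in genus one, Agostini-Park \cite{ap} in general; cf. also \cite{ravi}) If $X$ is a curve of genus $\gamma$, and $\deg A,\deg B\ge 2\gamma+k$ with at least one strict inequality, then $I_{k+1}(A,B)$ is the ideal of $\sigma_k$.
\newline
\noindent
(2) (Sidman-Smith \cite{ss}) If $A$ and $B$ are sufficiently ample, then $I_2(A,B)$ is the ideal of $X$.
\newline
\noindent
(3) (Agostini-Park \cite{ap}) If $\dim X\le 2$ or $k\le 2$, and $A$ and $B$ are sufficiently ample, then $I_{k+1}(A,B)$ is the ideal of $\sigma_k$.
\newline
\noindent
(4) (Buczy\'nska-Buczy\'nski-Farnik \cite{bbf}) For any $k$, if $L$ is sufficiently ample, then $D_k=\kappa_k$ as sets for a suitable factorization $L=A\otimes B$.
\newline
\noindent
(5) (Raicu \cite{raicu}, answering a question of Geramita \cite{geramita}) On $\PP^n$, the ideal $I_3(\OO(a),\OO(b))$ depends only on $a+b$ as long as $a,b\ge 2$.
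\end{introtheorem}

Statement (1) is a precise form of a conjecture made in \cite{eks}, whose extension to higher dimensions was proposed in \cite{ss}. Statements (3) and (4) rely on the vanishing theorems of Serre and Fujita, and the problem of making (3) effective is left open in \cite{ap}. For (2) there are effective versions in \cite{ss} and \cite{ap}, with bounds which grow with the dimension.

For abelian varieties we prove that the bound given by (1) for elliptic curves is the correct one in every dimension. The same bound gives the analogue of (5) for minors of all sizes.

\begin{introtheorem}
Let $H$ be an ample line bundle on an abelian variety $X$, and let $A\equiv H^a$ and $B\equiv H^b$. Let $k\ge 1$, and assume that $a,b\ge k+2$ with at least one strict inequality. Then:
\newline
\noindent
(a) The ideal $I_{k+1}(A,B)$ depends only on $L=A\otimes B$.
\newline
\noindent
(b) The support of $D_k$ is the cactus variety $\kappa_k$.
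\newline
\noindent
(c) The scheme $D_k\setminus D_{k-1}$ is isomorphic to its preimage in the bundle of secant planes over the Hilbert scheme of $k$ points of $X$.
\newline
\noindent
(d) If $\dim X\le 2$ or $k\le 2$, then $I_{k+1}(A,B)$ is the homogeneous ideal of $\sigma_k$.
\end{introtheorem}

\noindent
In every dimension there are examples in which (b) fails for $a=b=k+2$, and for $a=k+1$ and $b$ arbitrarily large (Example \ref{sharp}). For Veronese embeddings of high degree, a statement like (c) is due to Buczy\'nski and Keneshlou \cite{bk}. One has $\kappa_k=\sigma_k$ when $\dim X\le 3$ or $k\le 13$ (see \cite{bb} and \cite{cjn}), so for powers of one line bundle we obtain:

\begin{introcorollary}
Let $X$ be embedded by $H^m$, with $m\ge 2k+5$. If $\dim X\le 2$ or $k\le 2$, then the ideal of $\sigma_k$ is generated by the minors of size $k+1$ of a matrix of linear forms. If $\dim X=3$ or $k\le 13$, such minors cut out $\sigma_k$ as a set.
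\end{introcorollary}

\noindent
In the body of the paper, $k+2$ is replaced by $(k+2)\beta(H)$, where $\beta(H)\le 1$ is the basepoint-freeness threshold of Jiang and Pareschi \cite{jp}. Thus the results also apply to primitive $A$ and $B$. Outside the range of (d) we do not determine whether the ideal of minors is radical or saturated.

Our method is to realize the minors by restricting sections to a union of diagonals in a power of $X$. Such a union has many components and complicated singularities. Nevertheless, its cohomology is controlled by one quadratic form. The simplest version of this is as follows.

\begin{introtheorem}{\bf (Laplacian criterion.)}
Let $G$ be a graph with $n$ vertices, and associate to each edge the corresponding pairwise diagonal in $X^n$. Let $Z$ be any union of intersections of these diagonals, with the reduced structure. If $m$ is greater than the largest eigenvalue of the Laplacian of $G$, then
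$$H^i(X^n,\I_Z\otimes (H^m)^{\boxtimes n})=0\quad{\it for~all}~i>0.$$
\end{introtheorem}

\noindent
There are two steps in its proof. The Fourier-Mukai transform gives the vanishing for derived tensor products of ideals of diagonals. This is in the line of the work on syzygies of abelian varieties in \cite{pareschi}, \cite{pp2} and \cite{caucci}. One then reaches $\I_Z$ from these products by an induction on sets of edges. This second step is modelled on the approximation method used by Derksen and Sidman \cite{ds1}, \cite{ds2} for arrangements of linear subspaces.

Section 2 collects the results which we quote and proves the vanishing for tensor products. The Laplacian criterion is established in Section 3. Part (a) of the main theorem is proved in Section 4, parts (b) and (c) in Section 5, and part (d) in Section 6, which ends with the examples. The asymptotic theorems of \cite{ap} and \cite{clps} are used only for (d).

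\section{\bf Background and preliminary results}

Throughout, $X$ is a complex abelian variety of dimension $g$ and $H$ is an ample line bundle on $X$. Numerical equivalence is denoted by $\equiv$, and $\PP(V)$ is the space of one-dimensional quotients of $V$. For a complex of sheaves, $H^i$ means hypercohomology.

\subsection*{\bf Equations of secant varieties.}
Let $L$ be very ample, and put $V=H^0(L)$ and ${\mathbf S}={\rm Sym}\,V$. For a graded ${\mathbf S}$-module $N$ we write $K_{i,q}(N)={\rm Tor}_i^{\mathbf S}(N,\CC)_{i+q}$. We set $\sigma_0=\emptyset$, with ideal ${\mathbf S}_+$.

The line bundle $L^{\boxtimes q}$ descends to an ample line bundle $L^{(q)}$ on the symmetric product $X^{(q)}$. Polarization identifies ${\mathbf S}_q$ with the space $H^0(L^{(q)})$ of symmetric sections of $L^{\boxtimes q}$. Let $\I_{s,q}\subset\OO_{X^{(q)}}$ be the ideal of the reduced locus of cycles supported on at most $s$ points. Evaluating a form on a linear combination of $s$ points of the cone over $X$, and expanding in the coefficients, gives the standard description (cf. \cite{sullivant})
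\begin{equation}\label{secant}
I(\sigma_s)_q=H^0(\I_{s,q}\otimes L^{(q)})\qquad (q\ge 1).
\end{equation}
In particular $I(\sigma_s)_q=0$ for $q\le s$. We will use the following special cases of known asymptotic results.

\begin{theorem}\label{asymptotic}
Let $s\ge 1$, and assume that $g\le 2$ or $s\le 2$.
\newline
\noindent
(a) \emph{(\cite{clps} Theorems A and B; \cite{pareschi} for $s=1$.)} Fix $p$. If $L=H^m$ with $m\gg 0$, then $K_{i,q}({\mathbf S}/I(\sigma_s))=0$ for all $i\le p$ and $q>s$.
\newline
\noindent
(b) \emph{(\cite{ap} Theorem B.)} If $L=H^{2m}$ with $m\gg 0$, then $I(\sigma_s)=I_{s+1}(H^m,H^m)$.
\end{theorem}

\subsection*{\bf The Fourier-Mukai transform and the basepoint-freeness threshold.}
A coherent sheaf $\F$ on $X$ \emph{satisfies I.T. with index $0$} if $H^i(\F\otimes P)=0$ for all $i>0$ and all $P\in\hat X={\rm Pic}^0(X)$. Let ${\mathcal P}$ be the Poincar\'e bundle. The transform $\hat\F={p_{\hat X}}_*(p_X^*\F\otimes{\mathcal P})$ of such a sheaf is locally free, and Mukai's inversion theorem (\cite{mukai} Theorem 2.2) gives
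\begin{equation}\label{inversion}
\F\cong{\bf R}{p_X}_*(p_{\hat X}^*\hat\F\otimes{\mathcal P}^{-1})[g].
\end{equation}

Let $\I_z$ be the ideal of a point $z\in X$, and let $v_X$ be multiplication by an integer $v$. The \emph{basepoint-freeness threshold} $\beta=\beta(H)$ is a real number in $(0,1]$. It is characterized by the fact that, for positive integers $u$ and $v$,
\begin{equation}\label{beta}
v_X^*\I_z\otimes H^{uv}~{\rm satisfies~I.T.~with~index}~0\iff u/v>\beta
\end{equation}
(see \cite{jp} \S8 and \cite{caucci} \S3). By translation, this condition does not depend on $z$.

\begin{definition}
A pair of line bundles $(A,B)$ is \emph{$k$-admissible} if, for some ample $H$, one has $A\equiv H^a$ and $B\equiv H^b$ with
$$a\ge(k+2)\beta,\qquad b\ge (k+2)\beta,\qquad a+b>(2k+4)\beta.$$
Since $\beta\le 1$, the pairs in the main theorem of the Introduction are $k$-admissible.
\end{definition}

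The next lemma is a version for complexes of the preservation of vanishing under tensor product (cf. \cite{pp1} \S2 and \cite{caucci} \S3). Its proof is Mukai's exchange of tensor and Pontrjagin products.

\begin{lemma}\label{exchange}
Let $f:W\rightarrow X$ be a homomorphism of abelian varieties, and let $\F$ satisfy I.T. with index $0$ on $X$. Suppose that $C\in{\bf D}^b(W)$ has $H^i(C\otimes P)=0$ for all $i>0$ and $P\in{\rm Pic}^0(W)$. Then $C\Lt{\bf L}f^*\F$ has the same property.
\end{lemma}
\begin{proof}
The hypothesis is unchanged if $C$ is twisted by $P$, so it suffices to treat $P=\OO_W$. By (\ref{inversion}), base change and the projection formula,
$${\bf R}\Gamma(W,C\Lt{\bf L}f^*\F)\cong{\bf R}\Gamma(\hat X,\hat\F\otimes C')[g],$$
where $C'={\bf R}{p_{\hat X}}_*(p_W^*C\otimes(f\times 1)^*{\mathcal P}^{-1})$. The derived fibers of $C'$ have no cohomology in positive degrees. By Nakayama's Lemma, neither does $C'$. Hence $H^i(\hat X,\hat\F\otimes C')=0$ for $i>g$.
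\end{proof}

\begin{proposition}\label{product}
Let $f_1,\ldots,f_s:W\rightarrow X$ be homomorphisms of abelian varieties, and let $z_1,\ldots,z_s\in X$. Let $N$ be a line bundle on $W$ such that the real class $N-\beta\sum f_j^*H$ is ample. Then
$$H^i(W,N\otimes{\bf L}f_1^*\I_{z_1}\Lt\cdots\Lt{\bf L}f_s^*\I_{z_s})=0\quad{\it for~all}~i>0.$$
\end{proposition}
\begin{proof}
Choose $u/v>\beta$ such that $N-(u/v)\sum f_j^*H$ is still ample. Then the line bundle $N'=v_W^*N\otimes\bigotimes_jf_j^*H^{-uv}$ is ample. The pull-back by $v_W$ of the complex in the statement is the derived tensor product of $N'$ with the complexes ${\bf L}f_j^*(v_X^*\I_{z_j}\otimes H^{uv})$. By (\ref{beta}) and $s$ applications of Lemma \ref{exchange}, it has no higher cohomology. This suffices, because $\OO_W$ is a direct summand of ${v_W}_*\OO_W$.
\end{proof}

The following consequence is well known, at least with $1$ in place of $\beta$ (cf. \cite{bauer} and \cite{pp2} \S3).

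\begin{corollary}\label{separation}
If $A\equiv H^a$ with $a>(k+1)\beta$, then $H^0(A)\rightarrow H^0(A|_Z)$ is surjective for every subscheme $Z$ of length at most $k+1$.
\end{corollary}
\begin{proof}
The ideal of $Z$ contains a product $\J=\I_{z_1}\cdots\I_{z_{k+1}}$. Consider the natural map to $\J$ from the derived tensor product of the factors. The cohomology sheaves of its cone have finite support and lie in negative degrees. Thus $H^1(\J\otimes A)=0$ by Proposition \ref{product}.
\end{proof}

\section{\bf A vanishing criterion for unions of diagonals}

\begin{notation}
Let $G$ be a finite graph with vertices $1,\ldots,n$ and set of edges $E$, and let $Y=X^n$. An edge $e$ from $v$ to $w$, with either orientation, gives a difference map $d_e=p_v-p_w:Y\rightarrow X$. Its kernel is a diagonal $Y_e$, with ideal $\I_e=d_e^*\I_0$. For $S\subset E$ we put
$$Y_S=\bigcap_{e\in S}Y_e,$$
so that $Y_\emptyset=Y$. This is an abelian subvariety of $Y$. We let $\RR^n_S$ be the subspace of $\RR^n$ defined by the same equalities of coordinates. For $S,T\subset E$ we put
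$$C(S,T)=\OO_{Y_S}\Lt\bigotimes_{e\in T}\nolimits^{\mathbf L}\I_e\in{\bf D}^b(Y).$$
Finally, given $N=N_1\boxtimes\cdots\boxtimes N_n$ with $N_v\equiv H^{m_v}$, we define a quadratic form on $\RR^n$ by
$$q_T(t)=\sum_vm_vt_v^2-\beta\sum_{\{v,w\}\in T}(t_v-t_w)^2.$$
\end{notation}

\begin{lemma}\label{form}
If $q_T$ is positive definite on $\RR^n_S$, then $H^i(C(S,T)\otimes N)=0$ for all $i>0$.
\end{lemma}
\begin{proof}
The Hermitian form of the class $N-\beta\sum_{e\in T}d_e^*H$ is the tensor product of $q_T$ with the Hermitian form of $H$. So this class is ample on $Y_S$, and Proposition \ref{product} applies with $W=Y_S$.
\end{proof}

\subsection*{\bf From tensor products to radical ideals.}
We say that a complex is \emph{built from} a collection of objects of ${\bf D}^b(Y)$ if it belongs to the smallest class which contains $0$ and the collection, and is closed under isomorphisms, extensions and the shift $[1]$. The shift $[-1]$ is not allowed. Consequently, the vanishing of $H^i(\,\cdot\,\otimes N)$ for all $i>i_0$ passes from a collection to everything built from it.

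For a family $\cA$ of subsets of $E$, let $Z_\cA$ be the reduced union of the $Y_T$ with $T\in\cA$. We fix two families $\cA$ and $\cB$ such that every member of $\cA$ contains a member of $\cB$. Then $Z_\cA\subset Z_\cB$, and we let $\F$ be the ideal sheaf of $Z_\cA$ in $Z_\cB$. The choice $\cB=\{\emptyset\}$ gives the ideal of $Z_\cA$ in $Y$.

\begin{proposition}\label{cube}
The sheaf $\F$ is built from the complexes $C(S,E\setminus S)$, where $S$ runs over the subsets of $E$ which contain a member of $\cB$.
\end{proposition}
\begin{proof}
For $S\subset E$, let ${\mathfrak a}_S$ be the intersection of the ideals of those $Y_T$ with $T\in\cA$ and $T\subset S$. An empty intersection is $\OO_Y$. Define ${\mathfrak b}_S$ in the same way from $\cB$. Then ${\mathfrak b}_S\subset{\mathfrak a}_S$, and we put $\F_S={\mathfrak a}_S/{\mathfrak b}_S$. Thus $\F_E=\F$. These sheaves have three properties.
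\begin{enumerate}
\item[(i)] $\F_S=0$ unless $S$ contains a member of $\cB$.
\item[(ii)] For $e\notin S$ we have $\I_e{\mathfrak a}_S\subset{\mathfrak a}_{S\cup\{e\}}\subset{\mathfrak a}_S$, and likewise for ${\mathfrak b}$. Hence multiplication gives a map $\I_e\otimes\F_S\rightarrow\F_{S\cup\{e\}}$, which is an isomorphism outside $Y_e$.
\item[(iii)] For $R\subset E$, the sheaves $\F_S$ with $S\subset R$, and the maps in (ii) between them, are pulled back from $Y/Y_R$. Indeed, all the subvarieties involved are invariant under translation by $Y_R$, and the quotient map is smooth.
\end{enumerate}

We prove by induction on $|R|$ that $\F_R$ is built from the complexes $C(S,R\setminus S)$, where $S\subset R$ contains a member of $\cB$. By (i) we may assume that $R$ itself contains such a member.

Choose a finite locally free resolution of $\I_0$ on $X$, and let $P_e\rightarrow\I_e$ be its pull-back by $d_e$. For $S\subset R$ put
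$$K_S=\F_S\otimes\bigotimes_{e\in R\setminus S}P_e.$$
The maps in (ii) make the $K_S$ into a commutative cube of complexes. Let $K$ be its total complex, in which $K_S$ appears with the shift $[\,|R\setminus S|\,]$. Then $K$ lies in degrees $\le 0$.

Outside $Y_e$, all the arrows of the cube in the direction $e$ are quasi-isomorphisms. Therefore $K$ is exact outside $Y_R$. By (iii), $K$ is pulled back from $Y/Y_R$. So its cohomology sheaves are pull-backs of sheaves of finite length supported at the origin of $Y/Y_R$. It follows that $K$ is built from $\OO_{Y_R}=C(R,\emptyset)$.

Now $K_R=\F_R$ is a subcomplex of $K$, and there is an exact triangle
$$(K/K_R)[-1]\longrightarrow\F_R\longrightarrow K.$$
The first term is an iterated extension of the complexes $K_S[\,|R\setminus S|-1]$ with $S\ne R$. These shifts are non-negative. By induction, each such $K_S$ is built from the $C(S',R\setminus S')$, where $S'\subset S$ contains a member of $\cB$. This completes the induction.
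\end{proof}

\begin{theorem}{\bf (Laplacian criterion.)}\label{laplacian}
If $q_E$ is positive definite on $\RR^n_T$ for every $T\in\cB$, then $H^i(\F\otimes N)=0$ for all $i>0$. In particular, the restriction map $H^0(Z_\cB,N)\rightarrow H^0(Z_\cA,N)$ is surjective.
\end{theorem}
\begin{proof}
If $S$ contains $T\in\cB$, then $\RR^n_S\subset\RR^n_T$ and $q_{E\setminus S}\ge q_E$. So the result follows from Proposition \ref{cube} and Lemma \ref{form}.
\end{proof}

\noindent
The statement in the Introduction is the case $\cB=\{\emptyset\}$, $m_v=m$.

\section{\bf The ideal of minors}

In this section $(A,B)$ is a $k$-admissible pair, $L=A\otimes B$ and $r=k+1$. For $0\le i\le r$, let $Z_i\subset X^r\times X^i$ be the reduced union of the subvarieties
$$\{(x,y)~|~y_1=x_{\tau(1)},\ldots,y_i=x_{\tau(i)}\},$$
where $\tau$ runs over the injections $\{1,\ldots,i\}\rightarrow\{1,\ldots,r\}$. Thus $Z_0=X^r$, and $Z_r$ is the union of the graphs of all permutations of the factors.

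\begin{proposition}\label{graphs}
For $0\le i\le r$, the restriction map
$$H^0(A)^{\otimes r}\otimes H^0(B)^{\otimes i}\longrightarrow H^0(Z_i,A^{\boxtimes r}\boxtimes B^{\boxtimes i})$$
is surjective.
\end{proposition}
\begin{proof}
By induction and the K\"unneth formula, it is enough to show that for $i<r$ all sections on $Z_{i+1}$ extend to $Z_i\times X$.

We use the complete bipartite graph on the vertices $x_1,\ldots,x_r$ and $y_1,\ldots,y_{i+1}$. Let $\cA$ consist of the matchings with $i+1$ edges. Let $\cB$ consist of the matchings with $i$ edges which avoid $y_{i+1}$. Then $Z_\cA=Z_{i+1}$ and $Z_\cB=Z_i\times X$. By Theorem \ref{laplacian} and symmetry, we have to show that $q_E$ is positive definite on the subspace $y_1=x_1,\ldots,y_i=x_i$. Here the names of the vertices are also used for the real coordinates.

Put $y=y_{i+1}$, $x'=(x_1,\ldots,x_i)$, $u=x_1+\cdots+x_i$ and $v=x_{i+1}+\cdots+x_r$. On our subspace,
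\begin{equation}\label{split}
q_E=\beta q_0+(a-(r+1)\beta)\,|x|^2+(b-(r+1)\beta)\,(|x'|^2+y^2),
\end{equation}
where
\begin{eqnarray*}
q_0&=&(r+1)(|x|^2+|x'|^2+y^2)-\sum_{j\le i}\sum_{l\le r}(x_j-x_l)^2-\sum_{l\le r}(y-x_l)^2\\
&=&(r-i)|x|^2+|x'|^2+y^2+2(u+y)(u+v)\\
&=&(r-i+1)|x'|^2+\sum_{i<l<l'}(x_l-x_{l'})^2+u^2+(u+v+y)^2.
\end{eqnarray*}
So $q_0\ge 0$. At a zero of $q_0$ we have $x'=0$, $x_{i+1}=\cdots=x_r=c$ and $y=-(r-i)c$ for some $c$. If $c\ne 0$, then both $x$ and $y$ are non-zero. By admissibility, the last two coefficients in (\ref{split}) are non-negative and one of them is positive. Hence $q_E$ is positive definite.
\end{proof}

\begin{remark}
It matters that the variables $y_j$ are restricted one at a time. Applying the criterion directly to the ideal of $Z_r$ in $X^{2r}$ would require $a>2r\beta$ when $a=b$.
\end{remark}

The two projections of $Z_r$ induce the same finite morphism $\rho:Z_r\rightarrow X^{(r)}$, which is invariant under ${\mathfrak S}_r\times{\mathfrak S}_r$. Let $\cD_r$ be the summand of $\rho_*\OO_{Z_r}$ on which each of the two factors acts by the sign character. A section of $\cD_r$ is determined by its restriction to the component $\{x=y\}$, and this restriction is symmetric. In this way $\cD_r$ becomes an ideal sheaf on $X^{(r)}$, namely the one generated by products of two alternating functions. Its relation to the minors, for sufficiently ample line bundles, is used in \cite{ap}.

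\begin{theorem}\label{minors}
If $(A,B)$ is $k$-admissible and $r=k+1$, then the minors of size $r$ span the subspace
$$H^0(\cD_r\otimes L^{(r)})\subset H^0(L^{(r)})={\mathbf S}_r.$$
In particular, all $k$-admissible factorizations of $L$ give the same ideal $I_{k+1}(A,B)$.
\end{theorem}
\begin{proof}
The restriction of $A^{\boxtimes r}\boxtimes B^{\boxtimes r}$ to $Z_r$ is equivariantly isomorphic to $\rho^*(A^{(r)}\otimes B^{(r)})=\rho^*L^{(r)}$. Taking the part of Proposition \ref{graphs} which is alternating for both groups, we get a surjection
$$\Lambda^rH^0(A)\otimes\Lambda^rH^0(B)\longrightarrow H^0(\cD_r\otimes L^{(r)}).$$
It sends $(s_1\wedge\cdots\wedge s_r)\otimes(t_1\wedge\cdots\wedge t_r)$ to
$$\det(s_i(x_l))\det(t_j(x_l))=\sum_{\tau,\pi\in{\mathfrak S}_r}{\rm sgn}(\pi)\prod_i(s_it_{\pi(i)})(x_{\tau(i)}).$$
Up to a non-zero constant, this is the polarization of the minor $\det(s_it_j)\in{\mathbf S}_r$.
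\end{proof}

\section{\bf Rank loci and cactus varieties}

We keep a $k$-admissible pair $(A,B)$ and put $V=H^0(L)$. Let ${\mathbf B}_k\rightarrow X^{[k]}$ be the projective bundle over the Hilbert scheme with fiber $\PP(H^0(L|_Z))$ at $Z$. Corollary \ref{separation} gives a morphism ${\mathbf B}_k\rightarrow\PP(V)$. The pull-back of our matrix factors through the rank $k$ bundle with fiber $H^0(A|_Z)$. So we have in fact a morphism
$$\alpha:{\mathbf B}_k\longrightarrow D_k.$$

\begin{theorem}\label{cactus}
The support of $D_k$ is $\kappa_k$, and $\alpha$ is an isomorphism of schemes over $D_k\setminus D_{k-1}$.
\end{theorem}

The proof follows Green's treatment of linear systems of small codimension \cite{green}. Let $M$ be the kernel of the evaluation map $H^0(A)\otimes\OO_X\rightarrow A$, which is surjective. We need a vanishing statement of the kind found in \cite{pareschi} and \cite{caucci}.

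\begin{lemma}\label{kernel}
For $j,h\ge 0$ and $i>\max(0,j-k-1)$, we have $H^i(M^{\otimes j}\otimes B\otimes A^h)=0$.
\end{lemma}
\begin{proof}
Suppose first that $j\le k+1$. Take the star with center $x$ and leaves $y_1,\ldots,y_j$, and let $N=(B\otimes A^h)\boxtimes A^{\boxtimes j}$. By the K\"unneth formula, our group is $H^i(C(\emptyset,E)\otimes N)$. We have
$$(j+1)(x^2+|y|^2)-\sum_l(x-y_l)^2=\Bigl(x+\sum_ly_l\Bigr)^2+\sum_{l<l'}(y_l-y_{l'})^2.$$
At a non-trivial zero of this form, both $x$ and $y$ are non-zero. Since $j+1\le k+2$, admissibility shows that $q_E$ is positive definite, and Lemma \ref{form} applies.

For larger $j$ the claim follows by induction, by tensoring the sequence $0\rightarrow M\rightarrow H^0(A)\otimes\OO_X\rightarrow A\rightarrow 0$ with $M^{\otimes(j-1)}\otimes B\otimes A^h$.
\end{proof}

In the next statement $R$ is a local Artin $\CC$-algebra with residue field $\CC$. We write $X_R=X\times{\rm Spec}\,R$, and we use the same letters for sheaves on $X$ and for their pull-backs to $X_R$.

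\begin{proposition}\label{support}
Let $\phi:V\otimes R\rightarrow R$ be $R$-linear. Assume that the image of the induced map $H^0(A)\otimes R\rightarrow H^0(B)^\vee\otimes R$ is a direct summand of rank $c\le k$. Then there is a unique subscheme $Z\subset X_R$, finite and flat of degree $c$ over $R$, such that $\phi$ factors through $H^0(L|_Z)$.
\end{proposition}
\begin{proof}
Let $K$ be the kernel of the induced map, and let $Q\cong R^c$ be its image. Let $Z$ be the base scheme of $K$, and let $M_K$ be the kernel of the surjection $K\otimes_R\OO_{X_R}\rightarrow\I_Z\otimes A$.

The closed fiber of $Z$ is the base scheme of a subspace of codimension $c$ in $H^0(A)$. By Corollary \ref{separation} it contains no subscheme of length $c+1$, so it is finite of length at most $c$. By the same corollary and Nakayama's Lemma, the maps $Q\rightarrow H^0(A|_Z)$ and $V\otimes R\rightarrow H^0(L|_Z)$ are surjective.

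The Snake Lemma gives an exact sequence
$$0\rightarrow M_K\rightarrow M\rightarrow Q\otimes_R\OO_{X_R}\rightarrow A|_Z\rightarrow 0.$$
The Buchsbaum-Rim complex of the middle map (\cite{eisenbud} A2.6) yields a complex
$$\cdots\rightarrow F_1\rightarrow F_0\rightarrow M_K\rightarrow 0$$
which is exact outside $Z$, and in which $F_i$ is a direct sum of copies of $\Lambda^{c+1+i}M$. By Lemma \ref{kernel}, $H^{i+1}(F_i\otimes B)=0$ for all $i\ge 0$. The homology sheaves have finite support, so a chase through the complex gives $H^1(M_K\otimes B)=0$ (cf. \cite{lazarsfeld} Appendix B). Therefore
$$K\otimes H^0(B)\longrightarrow H^0(\I_Z\otimes L)$$
is surjective. By the definition of $K$, the functional $\phi$ vanishes on the image. Hence it factors through $H^0(L|_Z)$.

It follows that $H^0(\I_Z\otimes A)\subset K$. Thus $Q\rightarrow H^0(A|_Z)$ is an isomorphism, and $Z$ is flat of degree $c$.

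Suppose that $Z'$ is another such subscheme. Then $H^0(\I_{Z'}\otimes A)$ is contained in $K$. Both are direct summands of corank $c$, so they are equal. Hence $Z'\subset Z$, and equality holds because both are flat of the same degree.
\end{proof}

\subsection*{\bf Proof of Theorem \ref{cactus}.}
Proposition \ref{support} with $R=\CC$ shows that every point of $D_k$ lies in the span of a subscheme of length at most $k$. The opposite inclusion is clear.

An $R$-point of $D_k\setminus D_{k-1}$ is given by a functional $\phi$ whose matrix has an invertible minor of size $k$, while all its minors of size $k+1$ vanish. The image of such a matrix is a direct summand of rank $k$. By Proposition \ref{support}, the point has exactly one lift to ${\mathbf B}_k$. So, over $D_k\setminus D_{k-1}$, the morphism $\alpha$ is bijective on $R$-points for all $R$. It is therefore \'etale and bijective there, hence an isomorphism. \qed

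\section{\bf Equations defining secant varieties}

We can now prove the ideal-theoretic statement.

\begin{theorem}\label{main}
Assume that $g\le 2$ or $k\le 2$. If $(A,B)$ is $k$-admissible, then $I_{k+1}(A,B)$ is the homogeneous ideal of $\sigma_k$ in the embedding given by $L=A\otimes B$.
\end{theorem}

\noindent
Theorem \ref{minors} will account for the equations of degree $k+1$, so we must also check that no generators of higher degree are needed. For this we use only that $L\equiv H^m$ with $m>(2k+4)\beta$. As in \cite{enp} and \cite{clps}, we compare each secant variety with the preceding one.

\subsection*{\bf An auxiliary vanishing.}
Let $1\le s\le k$ and $n\ge 0$. Consider the graph with vertices $x_1,\ldots,x_s,y_1,\ldots,y_n$ in which each $x_l$ is joined to all other vertices, and there are no further edges. Let $\J$ be the ideal of the reduced union of the corresponding diagonals in $X^{s+n}$, and let $N=L^{\boxtimes(s+n)}$. For large $n$ the form $q_E$ is indefinite, but a partial vanishing remains.

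\begin{lemma}\label{amplitude}
$H^i(\J\otimes N)=0$ for $i>n':=\max(0,n-2)$.
\end{lemma}
\begin{proof}
By Proposition \ref{cube}, it is enough to prove the same vanishing for every $C(S,T)$. We simplify this complex by treating the vertices $y_3,\ldots,y_n$ in turn. Along the way we keep counters $\lambda_1,\ldots,\lambda_s$, which start at $0$.

Suppose that the next vertex is $y_t$. Let $e_1,\ldots,e_u$ be the edges of $T$ at $y_t$, with $e_h$ ending at $x_{l_h}$. Number them so that $\lambda_{l_1}\ge\cdots\ge\lambda_{l_u}$. Put $T_h=T\setminus\{e_h,\ldots,e_u\}$ for $1\le h\le u+1$. There are exact triangles
$$\OO_{Y_{e_h}}\Lt C(S,T_h)[-1]\longrightarrow C(S,T_{h+1})\longrightarrow C(S,T_h).$$
The restriction of any $d_e$ to $Y_S$ is either zero, or flat with kernel $Y_{S\cup\{e\}}$. In both cases $\OO_{Y_e}\Lt\OO_{Y_S}$ is built from $\OO_{Y_{S\cup\{e\}}}$. Hence $C(S,T)[1]$ is built from
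$$C(S,T_1)\quad{\rm and}\quad C(S\cup\{e_h\},T_h),\quad 1\le h\le u.$$
We continue separately with each of these complexes. For $C(S\cup\{e_h\},T_h)$ we say that $y_t$ is \emph{attached} to $x_{l_h}$, and we increase $\lambda_{l_h}$ by $1$.

After $n'$ steps, the shift by $[n']$ of the original complex is built from the resulting complexes. Let $C(S,T)$ now denote one of these. By Lemma \ref{form}, it suffices to show that $q_T$ is positive definite on $\RR^{s+n}_S$.

On this subspace, each attached $y_t$ equals the corresponding $x_l$. So the squared norm of a vector is at least
$$\sum_l(\lambda_l+1)x_l^2+\sum_{t\le 2}y_t^2.$$
A vertex $y_t$ with $t\ge 3$ which is not attached meets no edge of $T$. A vertex attached to $x_l$ can keep its edge to $x_{l'}$ only if $\lambda_l\le\lambda_{l'}$ held just before it was attached. In terms of the final counters, there are thus at most $\min(\lambda_l,\lambda_{l'}+1)$ such vertices.

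Counting also the edge between $x_l$ and $x_{l'}$, the term $(x_l-x_{l'})^2$ occurs at most
$$1+\min(\lambda_l,\lambda_{l'}+1)+\min(\lambda_{l'},\lambda_l+1)\le 2\min(\lambda_l,\lambda_{l'})+2$$
times. Put $U_c=\{l~|~\lambda_l\ge c\}$. These terms add up to at most
$$2\sum_{c\ge 0}~\sum_{l<l'\in U_c}(x_l-x_{l'})^2\le 2s\sum_{c\ge 0}\sum_{l\in U_c}x_l^2=2s\sum_l(\lambda_l+1)x_l^2.$$
The edges at $y_1$ and $y_2$ contribute at most $4\sum_lx_l^2+2s\sum_{t\le 2}y_t^2$. Altogether, the sum over the edges of $T$ is at most $2s+4$ times the squared norm. As $m>(2s+4)\beta$, the form $q_T$ is positive definite on $\RR^{s+n}_S$.
\end{proof}

\begin{lemma}\label{presentation}
Assume that $g\le 2$ or $k\le 2$. For $1\le s\le k$, the module $N_s=I(\sigma_{s-1})/I(\sigma_s)$ has $K_{0,q}(N_s)=K_{1,q}(N_s)=0$ for all $q>s$.
\end{lemma}
\begin{proof}
Put $\cN_q=\I_{s-1,q}/\I_{s,q}$ and
$$\tilde N=\bigoplus_{q\ge s}H^0(\cN_q\otimes L^{(q)}).$$
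By (\ref{secant}), $N_s\subset\tilde N$, with equality in degree $s$.

Fix $d=s+n$ with $n\ge 0$. We define a complex $\cC^s\rightarrow\cdots\rightarrow\cC^d$ of coherent sheaves on $X^{(d)}$. Consider functions $F(y_1,\ldots,y_{d-q};x_1,\ldots,x_q)$ which are alternating in $y$ and symmetric in $x$. The sheaf $\cC^q$ consists of those which vanish when the $x_l$ take at most $s-1$ values, modulo those which vanish when the $x_l$ take at most $s$ values. The differential is
$$(\partial F)(y_1,\ldots,y_{d-q-1};x_0,\ldots,x_q)=\sum_lF(y_1,\ldots,y_{d-q-1},x_l;x_0,\ldots,\widehat{x_l},\ldots,x_q).$$
This complex does not depend on $L$. The K\"unneth formula gives
\begin{equation}\label{kunneth}
H^i(\cC^q\otimes L^{(d)})=\Lambda^{d-q}V\otimes H^i(\cN_q\otimes L^{(q)}).
\end{equation}
The formula for $\partial$ makes $\tilde N$ an ${\mathbf S}$-module containing $N_s$, and $H^0(\cC^\bullet\otimes L^{(d)})$ is the degree $d$ part of its Koszul complex.

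\vskip0.2truecm\noindent\emph{Claim. The complex $\cC^\bullet$ is a resolution of $\cK=\ker(\partial|_{\cC^s})$, and $H^i(\cK\otimes L^{(d)})=0$ for $i>\max(0,n-2)$.}

\vskip0.2truecm\noindent\emph{Proof of Claim.}
To prove exactness, replace $L$ for a moment by a power of $H$ which is very high with respect to $d$. By Serre's theorems, $\tilde N$ and $N_s$ then agree in degrees $\le d$. Moreover the $q$-th cohomology sheaf of $\cC^\bullet\otimes L^{(d)}$ is globally generated, with space of sections $K_{d-q,q}(N_s)$. In the exact sequence
$$K_{i+1,q-1}({\mathbf S}/I(\sigma_{s-1}))\rightarrow K_{i,q}(N_s)\rightarrow K_{i,q}({\mathbf S}/I(\sigma_s)),\qquad i=d-q,$$
the outer terms vanish for $q>s$, by Theorem \ref{asymptotic}(a). (For $s=1$, the first term vanishes because ${\mathbf S}/I(\sigma_0)=\CC$.) So $\cC^\bullet$ is exact in degrees $q>s$.

We return to the original $L$. A section $F$ of $\cC^s$ vanishes when two of the $x_l$ coincide. If $n\ge 1$, then $\partial F$ is zero in $\cC^{s+1}$ exactly when it vanishes for $x_0=x_1$. On that locus it equals $2F(y_1,\ldots,y_{n-1},x_1;x_1,\ldots,x_s)$. Hence, for all $n$, the sheaf $\cK$ is the direct summand of the push-forward of $\J$ which is alternating in $y$ and symmetric in $x$. The Claim now follows from Lemma \ref{amplitude}.

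\vskip0.2truecm
Next we show, by induction on $d$, that $\cN_d\otimes L^{(d)}$ has no higher cohomology. By (\ref{kunneth}) and the inductive hypothesis, the terms $\cC^q\otimes L^{(d)}$ with $q<d$ have none. Since $\cC^d=\cN_d$, the Claim gives
$$H^i(\cN_d\otimes L^{(d)})\cong H^{i+n}(\cK\otimes L^{(d)})=0\quad{\rm for}~i>0.$$

Thus $\cC^\bullet\otimes L^{(d)}$ is an acyclic resolution, and
$$K_{d-q,q}(\tilde N)\cong H^{q-s}(\cK\otimes L^{(d)}).$$
By the Claim, this is zero when $q>s$ and $d-q\le 1$. In particular $\tilde N$ is generated in degree $s$. So it coincides with $N_s$, and the lemma is proved.
\end{proof}

\subsection*{\bf Proof of Theorem \ref{main}.}
The module ${\mathbf S}/I(\sigma_k)$ has a filtration with quotients $\CC,N_1,\ldots,N_k$. By Lemma \ref{presentation}, $K_{1,q}({\mathbf S}/I(\sigma_k))=0$ for $q>k$. As $I(\sigma_k)$ contains no forms of degree $\le k$, it is generated in degree $r=k+1$.

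We have $\cD_r\subset\I_{k,r}$. By (\ref{secant}) and Theorem \ref{minors}, it remains to see that these two ideal sheaves are equal. They do not depend on $L$. Apply Theorem \ref{minors} and Theorem \ref{asymptotic}(b) to the pairs $(H^j,H^j)$ with $j\gg 0$. This shows that the two sheaves have the same sections after twisting by all high even powers of the ample line bundle $H^{(r)}$. Hence they are equal. \qed

\subsection*{\bf Optimality of the bounds.}

\begin{example}\label{sharp}
Let $C$ be an elliptic curve, and let $H_C$ have degree $1$. The variety $\kappa_k=\sigma_k$ of $C$ has dimension at most $2k-1$.

If $A=B=H_C^{k+2}$, the matrix is symmetric of size $k+2$. So the components of $D_k$ have codimension at most $3$ in $\PP^{2k+3}$. If $a=k+1\le b$, they have codimension at most $b-k$ in $\PP^{k+b}$. In both cases $\dim D_k\ge 2k$, and there is a functional $\phi$ in $D_k\setminus\kappa_k$.

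Now let $X=C\times X'$ and $H=H_C\boxtimes H'$, where $H'$ is ample on an abelian variety $X'$. Choose a section $s'$ of $(H')^{a+b}$ and a point $x'$ with $s'(x')\ne 0$. The tensor product of $\phi$ with evaluation at $x'$ still has a matrix of rank at most $k$. Suppose that it lies in the span of a subscheme $Z\subset X$ of length at most $k$. The scheme-theoretic image $\bar Z\subset C$ also has length at most $k$. If a section $t$ of $H_C^{a+b}$ vanishes on $\bar Z$, then $t\boxtimes s'$ vanishes on $Z$, and so $\phi(t)=0$. This puts $\phi$ in the span of $\bar Z$, a contradiction.
\end{example}

\noindent
Thus the numerical hypothesis of the main theorem cannot be weakened in any dimension, even for the set-theoretic statement. On an elliptic curve, the case $a=b=k+2$ is known to behave well when $A\not\cong B$ (\cite{ap} Theorem A). In that case our quadratic forms are only semidefinite, and we leave open which condition on $A\otimes B^{-1}$ is the right one in higher dimension.

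\end{document}
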